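\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cb}{\mathbb C}
\newcommand{\cp}{\mathbb{CP}}
\newcommand{\hb}{\mathbb H}
\newcommand{\db}{\mathbb D}
\newcommand{\cc}{\mathcal C}
\newcommand{\ol}{\overline}
\newcommand{\pa}{\partial}
\newcommand{\dbar}{\overline\partial}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Prescribed support and closed range for $\dbar$\\ on Hartogs triangles in complex projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We study how the Cauchy-Riemann equation with prescribed support depends on the space in which it is posed. Let $X$ be a compact complex manifold, $\Omega\subset X$ a domain and $E$ a space of functions or distributions on $X$. Our questions are these:

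{\sl For which $E$ and $(r,q)$ is every $\dbar$-closed $(r,q)$-form with coefficients in $E$ and support in $\ol\Omega$ equal to $\dbar u$, for a form $u$ of the same kind? When this fails, what are the obstructions, and is the range of $\dbar$ closed?}

Write $H^{r,q}_{\ol\Omega,E}(X)$ for the space of such closed forms modulo those which can be written as $\dbar u$. It is Hausdorff exactly when the range is closed. We are mainly concerned with the Hartogs triangles
$$\hb^+=\{[z_0:z_1:z_2]\in\cp^2 : |z_1|<|z_2|\},\qquad \hb^-=\cp^2\setminus\ol\hb^+ .$$
Laurent-Thi\'ebaut and Shaw \cite[Theorem 0.3]{LS} proved that in bidegree $(0,1)$ the group vanishes for smooth and $\cc^k$ forms, and that it is infinite dimensional and Hausdorff for $L^2$ forms and for currents. We determine the groups in every bidegree and for all the Sobolev (Bessel potential) spaces $W^{s,p}$, $1<p<\infty$. By analytic continuation, only $q=1$ and $q=2$ matter.

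\begin{thm}\label{main}
Let $\Omega=\hb^\pm$, $s\in\mathbb R$, $1<p<\infty$ and $\sigma=s-4/p$. All the groups $H^{r,q}_{\ol\Omega,W^{s,p}}(\cp^2)$ are Hausdorff. They are infinite dimensional exactly in the following ranges:
$$\begin{array}{c|ccc}
 & r=0 & r=1 & r=2\\ \hline
q=1 & \sigma<-1 & \sigma<-2 & \sigma<-4\\
q=2 & \sigma\geq 0 & \sigma\geq -2 & \sigma\geq -3
\end{array}$$
Outside these ranges they vanish, except that $H^{2,2}_{\ol\Omega,W^{s,p}}(\cp^2)\cong\cb$ for $\sigma<-3$.
\end{thm}

For example, $H^{0,1}_{\ol\Omega,L^p}(\cp^2)=0$ if and only if $p\ge4$. Theorems \ref{q1} and \ref{q2} identify each group explicitly in terms of holomorphic functions on the unit disc $\db$. The other spaces considered in \cite{LS} behave like the two ends of the table.

\begin{thm}\label{ends}
Let $\Omega=\hb^\pm$. For $\cc^k$ forms, $0\le k\le\infty$, and for currents, all the groups with support in $\ol\Omega$ are Hausdorff. For $\cc^k$ forms they vanish if $q=1$ and are infinite dimensional if $q=2$. For currents they are infinite dimensional if $q=1$, and equal to $0,0,\cb$ in bidegrees $(0,2),(1,2),(2,2)$.
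\end{thm}

We next consider forms defined on $\Omega$, with the Fubini-Study metric. There $\dbar$ denotes the weak maximal extension, and $\dbar_s$ the closure in the graph norm of $\dbar$ on forms which are smooth on $\cp^n$. It was asked in \cite{LS} whether $\dbar=\dbar_s$ on $\hb^\pm$ in $L^2$. Burchard, Flynn, Lu and Shaw proved this equality in \cite{BFLS}; see also \cite[Section 4]{Sh}. It turns out that the exponent $2$ is exceptional.

\begin{thm}\label{ws}
Let $1<p<\infty$ and $0\le r\le 2$. On $L^p_{r,0}(\hb^\pm)$ we have $\dbar=\dbar_s$ if and only if $p\in\{4/3,\,2,\,4\}$. On $L^p_{r,1}(\hb^\pm)$ we have $\dbar=\dbar_s$ for every $p$.
\end{thm}

It was also asked in \cite{LS} whether $\dbar$ and $\dbar_s$ have closed range in $L^2_{r,1}(\hb^\pm)$, $r=1,2$. In suitable affine coordinates $\hb^\pm=\db\times\cb$, and we answer the question for all domains of this type. Let $A^2(D)$ be the Bergman space of $D$.

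\begin{thm}\label{cone}
Let $D\subset\cb^k$ be a bounded pseudoconvex domain, $1\le k<n$, and let $\Omega=D\times\cb^{n-k}\subset\cp^n$. Then $\dbar$ has closed range in $L^2$ in every bidegree, and for $0\le r\le n$, $q\ge1$,
$$H^{r,q}_{L^2}(\Omega)\cong A^2(D)\ \text{ if } r=q+k,\qquad H^{r,q}_{L^2}(\Omega)=0\ \text{ otherwise}.$$
In particular $H^{2,1}_{L^2}(\hb^\pm)=H^{2,1}_{\dbar_s,L^2}(\hb^\pm)\cong A^2(\db)$ is Hausdorff.
\end{thm}

J.~Chen \cite{Ch} recently proved the vanishing for $1\le r\le k$ and, when $D$ is a polydisc, constructed an injection of $A^2(D)$ into $H^{k+1,1}_{L^2}(\Omega)$. The vanishing for $r\le q$ follows from Takakura \cite{Ta}.

The last assertion of Theorem \ref{cone} \emph{contradicts} \cite[Theorem 5.1 and Corollary 5.2]{Sh}, where $H^{2,1}_{L^2}(\hb^\pm)$ is stated to be non-Hausdorff. That statement is quoted in \cite{Ch} and \cite{Ta}. We therefore give a second, elementary proof of the closed range in Proposition \ref{direct}.

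One may then hope that $\dbar$ has closed range on every pseudoconvex domain in $\cp^n$. This is false, and we find exactly the bidegrees in which it is true.

\begin{thm}\label{general}
Let $0\le r\le n$ and $1\le q\le n$. The operator $\dbar:L^2_{r,q-1}(\Omega)\to L^2_{r,q}(\Omega)$ has closed range for every pseudoconvex domain $\Omega\subset\cp^n$ if and only if $q\ge r$.
\end{thm}

The sufficiency is contained in \cite{Ta}; our contribution is the necessity. In $\cp^2$ the counterexamples are Hartogs triangles with an irrational exponent.

\begin{thm}\label{alpha}
Let $0<\alpha<1$ and $\hb_\alpha=\{|z_1|<|z_2|^\alpha|z_0|^{1-\alpha}\}\subset\cp^2$. Then $\dbar:L^2_{2,0}(\hb_\alpha)\to L^2_{2,1}(\hb_\alpha)$ has closed range if and only if $\alpha$ is rational, whereas $\dbar_s$ has closed range for every $\alpha$. In particular $\dbar\ne\dbar_s$ in $L^2$ when $\alpha$ is irrational.
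\end{thm}

Edholm and McNeal \cite{EM} found a similar dichotomy for the Bergman projection of generalized Hartogs triangles in $\cb^2$.

Section 1 contains two lemmas on dilations. Theorems \ref{main} and \ref{ends} are proved in section 2, Theorem \ref{ws} in section 3 and Theorem \ref{cone} in section 4. Section 5 is devoted to Theorems \ref{general} and \ref{alpha}, and ends with some remarks. Sections 3, 4 and 5 do not use sections 1 and 2.

\section{Properties of dilations in Sobolev spaces}

Fix $s\in\mathbb R$ and $1<p<\infty$, and put $\sigma=s-4/p$. Write $x=(z,w)\in\cb^2$, $\|\cdot\|$ for the norm of $W^{s,p}(\cb^2)$, and $F_\lambda(x)=F(\lambda x)$ for $\lambda\in\cb^*$. We use the standard properties of these spaces (see \cite{Tr}). In particular, test functions are dense, and the dual space $W^{-s,p'}$ has index $-\sigma-4$ in place of $\sigma$. We also use the following two facts, which are clear for integers $s\geq0$ and extend by interpolation and, for (b), by duality.
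\begin{itemize}
\item[(a)] If $s\ge0$ and $|\lambda|\ge1$, then $\|F_\lambda\|\le C|\lambda|^\sigma\|F\|$.
\item[(b)] For $\beta\in\cc_c^\infty(\cb)$, the maps $c\mapsto c(\zeta)\beta(w)$ and $U\mapsto\int U(\cdot,w)\beta(w)\,dA(w)$ are bounded between $W^{s,p}(\cb)$ and $W^{s,p}(\cb^2)$. If the support of $\beta$ is fixed, their norms are controlled by finitely many derivatives of $\beta$.
\end{itemize}
A compactly supported distribution is said to \emph{have $M$ vanishing moments} if it annihilates the polynomials in $x,\bar x$ of degree less than $M$. For $M\le0$ this is no condition.

\begin{lem}\label{dil}
Let $F\in W^{s,p}$ be supported in a fixed ball and have $M\ge0$ vanishing moments. If $d\ge\sigma$ and $d>-4-M$, then $\|F_\lambda\|\le C|\lambda|^d\|F\|$ for $|\lambda|\ge1$.
\end{lem}

\begin{proof}
Choose $k\geq1$ with $s+2k\ge0$. A compactly supported parametrix for the power $\Delta^k$ of the Laplacian gives $F=\Delta^kG+\rho*F$, with $\rho\in\cc_c^\infty$ and $\|G\|_{W^{s+2k,p}}\le C\|F\|$. By (a),
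$$\|(\Delta^kG)_\lambda\|\le C|\lambda|^{-2k}\|G_\lambda\|_{W^{s+2k,p}}\le C|\lambda|^\sigma\|F\|.$$
The test function $\rho*F$ has $M$ vanishing moments. It is therefore a finite sum of derivatives of order $M$ of test functions $\eta$, supported in a fixed ball, each seminorm of which is $O(\|F\|)$. So it suffices to show that $\|\eta_\lambda\|_{W^{s+M,p}}\le C|\lambda|^{d+M}\|F\|$. If $s+M\ge0$ this follows from (a). Otherwise define $p_1\in(1,p]$ by $-4/p_1=\min(d+M,-4/p)$. Then $L^{p_1}\subset W^{s+M,p}$ by the Sobolev embedding theorem, and $\|\eta_\lambda\|_{L^{p_1}}=|\lambda|^{-4/p_1}\|\eta\|_{L^{p_1}}$.
\end{proof}

Given an open set $V\neq\emptyset$ and an integer $M$, there are test functions supported in $V$ which are dual to the monomials of degree less than $M$. Hence any compactly supported distribution can be given $M$ vanishing moments by adding a test function supported in $V$, which depends on it linearly and continuously. We call this \emph{correcting the moments in $V$}.

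\begin{lem}\label{blow}
Let $u\in W^{s,p}(\cb^2)$ and $\eta\in\cc_c^\infty(\cb^2)$.

(i) If $\eta$ has $M>\max(\sigma,0)$ vanishing moments, then $\langle u_\eps,\eta\rangle=o(\eps^\sigma)$ as $\eps\to0$.

(ii) If $u$ vanishes on $\{|z|>|w|\}$ or on $\{|z|<|w|\}$, then $\langle u_\eps,\eta\rangle=o(\eps^\sigma)$ without any condition on $\eta$. Moreover $\|\eta u_\lambda\|\le C|\lambda|^\sigma\|u\|$ for $0<|\lambda|\le1$.
\end{lem}

\begin{proof}
Let $G\in W^{-s,p'}$ be supported in a fixed ball and have $M$ vanishing moments. Lemma \ref{dil}, applied in the dual space with $d=-\sigma-4$, gives for $|\lambda|\le1$
\begin{equation}\label{dual}
|\langle u_\lambda,G\rangle|=|\lambda|^{-4}|\langle u,G_{1/\lambda}\rangle|\le C|\lambda|^\sigma\|u\|\,\|G\|_{W^{-s,p'}}.
\end{equation}
If $u$ is smooth, $\langle u_\eps,\eta\rangle=O(\eps^M)$ by Taylor's formula. So (i) follows from \eqref{dual} by density. In (ii), correcting the moments of a test function in the cone where $u$ vanishes does not change its pairing with $u_\lambda$. Apply this to $\eta$ and use (i). Then apply it to $\eta G$, for an arbitrary $G\in W^{-s,p'}$, and use \eqref{dual}.
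\end{proof}

\section{Solving $\dbar$ with prescribed support on the Hartogs triangles in $\cp^2$}

Put $z=z_1/z_0$ and $w=z_2/z_0$, so that the origin of $\cb^2$ is the vertex $P=[1:0:0]$. On $\{z_2\ne0\}$ we use the coordinates $\zeta=z/w$ and $t=1/w$, in which $\hb^+=\db\times\cb$ and $\ol\hb^+=(\ol\db\times\cb)\cup\{P\}$. An isometry exchanges $\hb^+$ and $\hb^-$, so we may use either triangle. In the rest of the paper $\chi$ is a smooth radial function on $\cb$, equal to $0$ on $\ol\db$ and to $1$ outside $2\db$. Set
$$J=\lfloor\sigma\rfloor+1,\qquad\text{so that}\quad J-1\le\sigma<J.$$

For each $r$ we choose a frame $(e_\nu)$ of $(r,0)$-forms on $\{w\ne0\}$, and integers $m_\nu$:
$$\begin{array}{lll}
r=0: & e_1=1, & m_1=0;\\
r=1: & e_1=w\,d\zeta=dz-\zeta\,dw,\quad e_2=dw,\quad & m_1=-1,\ m_2=-2;\\
r=2: & e_1=dz\wedge dw, & m_1=-3.
\end{array}$$
The matrices relating this frame to the constant frame built from $dz,dw$ are polynomial in $\zeta$, and $(w^{m_\nu}e_\nu)$ is a holomorphic frame on $\{z_2\ne0\}$. Unless another frame is displayed, the coefficients of a form on $\cb^2$ are taken with respect to $dz,dw,d\bar z,d\bar w$. Finally, $A$ is the space of holomorphic functions on $\db$ which are restrictions of elements of $W^{s+1,p}(\cb)$.

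We begin with $q=1$ and support in $\ol\hb^-$. As in \cite{LS}, the problem is one of holomorphic extension from $\hb^+$. Let $\mathcal O^r$ be the space of holomorphic $r$-forms on $\hb^+$ which are restrictions of $W^{s+1,p}$ forms on $\cp^2$. For $r=s=0$ and $p=2$, compare the next result with \cite[Proposition 6]{CS12}.

\begin{prop}\label{holo}
The space $\mathcal O^r$ consists of the forms
$$\sum_\nu\sum_{J<j\le m_\nu}h_{\nu,j}(\zeta)\,w^je_\nu,\qquad h_{\nu,j}\in A,$$
to which the constants are to be added when $r=0$.
\end{prop}

\begin{proof}
Let $u\in\mathcal O^r$. Expanding in powers of $t$ gives $u=\sum_\nu\sum_{j\le m_\nu}h_{\nu,j}(\zeta)w^je_\nu$, and $h_{\nu,j}\in A$ by (b). The part $u^{(j)}=w^j\sum_\nu h_{\nu,j}e_\nu$ is a Fourier component of $u$ for the rotations $x\mapsto e^{i\theta}x$, so it also belongs to $\mathcal O^r$. Each coefficient $g$ of $u^{(j)}$ is homogeneous of degree $j$. Let $\eta\in\cc_c^\infty(\hb^+\cap\cb^2)$ have $M$ vanishing moments, with $M$ large. Lemma \ref{blow}(i), with $s+1$ in place of $s$, gives $\eps^j\langle g,\eta\rangle=o(\eps^{\sigma+1})$. If $j\le J$, then $j\le\sigma+1$, so $\langle g,\eta\rangle=0$ for all such $\eta$ and $g$ is a polynomial. Since $j\le m_\nu\le0$, either $g=0$, or $j=r=0$ and $g$ is constant.

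Conversely let $J<j\le m_\nu$ and $h\in A$. Extend $h$ to a compactly supported element of $W^{s+1,p}(\cb)$. By (b), the form $h(\zeta)w^je_\nu$ is in $W^{s+1,p}_{loc}(\cp^2\setminus\{P\})$. Let $g$ be one of its coefficients. Choose $\beta\in\cc_c^\infty(\cb^*)$ with $\sum_{k\ge0}\beta(2^kw)=1$ for $0<|w|\le1$, and let $F$ be obtained from $\beta(w)g$ by correcting sufficiently many moments in $\hb^-\cap\cb^2$. The series $\sum_{k\ge0}2^{-kj}F_{2^k}$ equals $g$ on $\hb^+$ near $P$. It converges in $W^{s+1,p}$ by Lemma \ref{dil}, because $j>\sigma+1$. A partition of unity gives the required extension.
\end{proof}

\begin{thm}\label{q1}
The group $H^{r,1}_{\ol\hb^-,W^{s,p}}(\cp^2)$ is Hausdorff, and there is an exact sequence
$$0\to\mathcal O^r/H^{r,0}(\cp^2)\to H^{r,1}_{\ol\hb^-,W^{s,p}}(\cp^2)\to H^{r,1}(\cp^2).$$
The last map is nonzero if and only if $r=1$ and $\sigma<-2$.
\end{thm}

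\begin{proof}
The first map sends $u$ to the class of $\dbar U$, where $U\in W^{s+1,p}$ extends $u$. Let $f$ be a closed $W^{s,p}$ form supported in $\ol\hb^-$, whose class in $H^{r,1}(\cp^2)$ is zero. By Hodge theory $f=\dbar Gf$, where $G:W^{s,p}\to W^{s+1,p}$ is bounded. All other solutions differ from $Gf$ by a holomorphic form on $\cp^2$. Thus there is a solution supported in $\ol\hb^-$ if and only if $Gf|_{\hb^+}\in H^{r,0}(\cp^2)|_{\hb^+}$. This proves exactness. As both conditions on $f$ are closed, it also proves the Hausdorff property.

The group $H^{r,1}(\cp^2)$ is zero unless $r=1$, in which case the class of $f$ is given by $\langle f,\omega\rangle$, with $\omega=i\pa\dbar\log(1+|x|^2)$. Suppose that $\sigma\ge-2$, and put $\omega_\eps=i\pa\dbar\bigl(\chi(z/\eps)\log|z/\eps|^2\bigr)$. Then $\omega_\eps-\omega$ is $i\pa\dbar$ of a function which is smooth near $\ol\hb^-$. Near $\ol\hb^-$ the coefficient of $\omega_\eps$ is $\eps^{-2}\eta(x/\eps)$, for a fixed test function $\eta$. By Lemma \ref{blow}(ii), $\langle f,\omega\rangle=\langle f,\omega_\eps\rangle=o(\eps^{\sigma+2})$. So $\langle f,\omega\rangle=0$.

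Suppose that $\sigma<-2$. Let $f$ be the pull-back by $w/z$ of a nonzero, nonnegative test form of bidegree $(1,1)$ on $\db$. Its coefficients are smooth off $P$ and homogeneous of degree $-2$. A dyadic decomposition and Lemma \ref{dil}, with $M=0$ and $\max(\sigma,-4)<d<-2$, show that $f\in W^{s,p}$. The coefficients of $\dbar f$ are supported at $P$ and homogeneous of degree $-3$, hence zero. Finally $\langle f,\omega\rangle>0$.
\end{proof}

We turn to $q=2$ and support in $\ol\hb^+$. Let $K=\{|z|\le|w|\le1\}\subset\cb^2$. We integrate along the lines through $P$, using a weighted form of the formula of Ruppenthal and Zeron \cite{RZ}; see also \cite{Ru}. The main point is to choose the weight so that the integral converges in $W^{s,p}$ at both ends.

\begin{prop}\label{local}
Let $\varphi\in W^{s,p}(\cb^2)$ be supported in $K$ and have $-J-2$ vanishing moments (this is no condition if $\sigma\ge-3$). Put
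$$\psi=\int_\cb\varphi_\lambda\,k(\lambda)\,dA(\lambda),\qquad k(\lambda)=\frac{\bar\lambda\,\lambda^{-J-1}}{\pi(1-\lambda)},\qquad u=\psi\,(\bar z\,d\bar w-\bar w\,d\bar z).$$
Then $u\in W^{s,p}_{loc}(\cb^2)$, $u$ is supported in $\{|z|\le|w|\}$, and $\dbar u=\varphi\,d\bar z\wedge d\bar w$. For $|w|>1$,
\begin{equation}\label{laurent}
u=\sum_{j\le J}c_j(\zeta)\,w^j\,d\bar\zeta ,
\end{equation}
where the $c_j\in W^{s,p}(\cb)$ are supported in $\ol\db$ and depend continuously on $\varphi$.
\end{prop}

\begin{proof}
Let $M=\max(0,-J-2)$ and let $\eta$ be a test function. We have $|k|\le C|\lambda|^{-J}$ near $0$ and $|k|\le C|\lambda|^{-J-1}$ near $\infty$, and the singularity at $\lambda=1$ is integrable.

Near $0$, Lemma \ref{blow}(ii) gives $\|\eta\varphi_\lambda k\|\le C|\lambda|^{\sigma-J}\|\varphi\|$, which is integrable since $\sigma-J\ge-1$. Near $\infty$, Taylor's formula gives $\langle\varphi_\lambda,\eta\rangle=O(|\lambda|^{-4-M})$, so $\psi$ is a well defined distribution. Now choose $\sigma<d<J$. Then $d>J-1\ge-4-\max(M-1,0)$, and $\bar z\varphi$ has $M-1$ vanishing moments. By Lemma \ref{dil}, near $\infty$,
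$$\|\bar z\varphi_\lambda k\|=|k|\,|\lambda|^{-1}\|(\bar z\varphi)_\lambda\|\le C|\lambda|^{d-J-2}\|\varphi\|,$$
which is integrable. The same holds for $\bar w$. Thus $u\in W^{s,p}_{loc}$, continuously in $\varphi$, and its support is as stated.

We have $\dbar u=(L\psi)\,d\bar z\wedge d\bar w$, where $L=\bar z\pa_{\bar z}+\bar w\pa_{\bar w}+2$. Also $L\varphi_\lambda=\bar\lambda^{-1}\pa_{\bar\lambda}(\bar\lambda^2\varphi_\lambda)$. The function $\Phi(\lambda)=\lambda^{-J-1}\bar\lambda^2\langle\varphi_\lambda,\eta\rangle$ is smooth on $\cb^*$. By the bounds above it is $O(1)$ at $0$ and $O(|\lambda|^{-1})$ at $\infty$. The Cauchy-Pompeiu formula on the annuli $\eps<|\lambda|<1/\eps$ therefore gives
$$\langle L\psi,\eta\rangle=\frac1\pi\int\frac{\pa_{\bar\lambda}\Phi}{1-\lambda}\,dA=\Phi(1)=\langle\varphi,\eta\rangle .$$

For $w\ne0$ we have $u=v\,d\bar\zeta$, with $v=-\bar w^2\psi$, and $\pa_{\bar w}v=0$ for $|w|>1$ in the coordinates $(\zeta,w)$. By (b) and the mean value property, $v$ is there a holomorphic function of $w$ with values in $W^{s,p}(\cb)$. Its Laurent coefficients $c_j$ depend continuously on $\varphi$. For $R\geq2$,
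$$\psi_R=R^{-2}\int\varphi_\mu\,k(\mu/R)\,dA(\mu).$$
On $\{1<|w|<2\}$ only $|\mu|\le1$ contributes, and there $|k(\mu/R)|\le CR^J|\mu|^{-J}$. Hence $v(\zeta,Rw)=O(R^J)$ in $W^{s,p}$ on this set, and $c_j=0$ for $j>J$.
\end{proof}

Let $Q$ be the space of $c\in W^{s,p}(\cb)$ supported in $\ol\db$, modulo those which annihilate the polynomials in $\zeta$. The Cauchy transform $b$ of $c$ is in $W^{s+1,p}_{loc}$ and satisfies $\pa_{\bar\zeta}b=c$. It is supported in $\ol\db$ exactly when $c$ is zero in $Q$. The map $c\mapsto\zeta^{-1}b(1/\zeta)$ identifies $Q$ with $A$. For a family $c=(c_{\nu,j})_{m_\nu<j\le J}$ of such distributions, put
$$\Gamma(c)=\sum_\nu\sum_{m_\nu<j\le J}c_{\nu,j}(\zeta)\,w^j\,\dbar\chi(w)\wedge d\bar\zeta\wedge e_\nu .$$

\begin{thm}\label{q2}
The group $H^{r,2}_{\ol\hb^+,W^{s,p}}(\cp^2)$ is Hausdorff. If $\sigma\ge-3$, then $\Gamma$ induces an isomorphism onto it from $\bigoplus_\nu\bigoplus_{m_\nu<j\le J}Q$. If $\sigma<-3$, it is isomorphic to $H^{r,2}(\cp^2)$.
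\end{thm}

\begin{proof}
Here \emph{exact} means equal to $\dbar u$, with $u\in W^{s,p}$ supported in $\ol\hb^+$. Let $f\in W^{s,p}$ be an $(r,2)$-form supported in $\ol\hb^+$.

\emph{Step 1: reduction to support in $K$.} Let $a$ be a coefficient of $f$ in the coordinates $(\zeta,t)$. Put $\chi_1=1-\chi(t)$ and $b=\chi_1\cdot\bigl((\chi_1a)*\frac1{\pi t}\bigr)$, where the convolution is in $t$. Then $b\in W^{s,p}$ has compact support in $\ol\db\times\cb$, and $\pa_{\bar t}b=a$ for $|t|<1$. Using the forms $b\,d\bar\zeta$, we can subtract from $f$ an exact form, depending continuously on $f$, so that the result is supported in $K$. We assume that this has been done.

\emph{Step 2: for $\sigma\ge-3$, $f-\Gamma(c)$ is exact for some $c$ depending continuously on $f$.} Apply Proposition \ref{local} to each coefficient of $f$ and pass to the frame $(e_\nu)$. We obtain a solution $u$ on $\cb^2$, equal to $\sum_\nu\sum_{j\le J}c_{\nu,j}w^j\,d\bar\zeta\wedge e_\nu$ for $|w|>1$. The terms with $j\le m_\nu$ form a power series in $t$, so by (b) they extend across $t=0$ as a closed $W^{s,p}$ form. Hence
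$$u-\chi(w)\sum_\nu\sum_{m_\nu<j\le J}c_{\nu,j}w^j\,d\bar\zeta\wedge e_\nu$$
is a $W^{s,p}$ form on $\cp^2$, supported in $\ol\hb^+$, whose $\dbar$ is $f-\Gamma(c)$.

\emph{Step 3: $\Gamma(c)$ is exact if and only if each $c_{\nu,j}$ is zero in $Q$.} If $c_{\nu,j}=\pa_{\bar\zeta}b$ with $b$ supported in $\ol\db$, the corresponding term of $\Gamma(c)$ is $-\dbar(b\,w^j\,\dbar\chi\wedge e_\nu)$.

Conversely suppose that $\Gamma(c)=\dbar u$, with $u\in W^{s,p}$ supported in $\ol\hb^+$. Define $(2-r,0)$-forms $e_\nu^*$ by $e_\mu\wedge e_\nu^*=\delta_{\mu\nu}\,d\zeta\wedge dw$. Their coefficients are homogeneous of degree $-1$, and $w^{-m_\nu-2}e_\nu^*$ is holomorphic on $\{z_2\ne0\}$. So for $j>m_\nu$ and any polynomial $h$, the form
\begin{equation}\label{theta}
\Theta=h(\zeta)\,w^{-j-1}e_\nu^*
\end{equation}
is holomorphic near $\ol\hb^+\setminus\{P\}$, with coefficients homogeneous of degree $-j-2$. Since $\chi$ is radial, $\int w^{l-1}\pa_{\bar w}\chi\,dA$ is $\pi$ for $l=0$ and $0$ for all other integers $l$. Hence, for $j\le J$, $\langle\Gamma(c),\Theta\rangle$ is a nonzero multiple of $\langle c_{\nu,j},h\rangle$. On the other hand, for small $\eps$,
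$$\langle\Gamma(c),\Theta\rangle=\langle\dbar u,\chi(w/\eps)\Theta\rangle=\pm\langle u,\dbar(\chi(w/\eps))\wedge\Theta\rangle .$$
Near $\ol\hb^+$ the coefficients of the last test form are $\eps^{-j-3}\eta(x/\eps)$, for fixed $\eta\in\cc_c^\infty(\cb^2)$. By Lemma \ref{blow}(ii) the pairing is $o(\eps^{\sigma+1-j})$. As $j\le J\le\sigma+1$, it is zero.

Steps 2 and 3 prove the theorem for $\sigma\ge-3$. Indeed, the exact forms are the kernel of a continuous map into a finite sum of copies of $Q$.

\emph{Step 4: the case $\sigma<-3$.} Now $J\le-3\le m_\nu$, so $\Gamma$ has no terms. Choose a smooth form $g$, supported in the interior of $K$, such that the coefficients of $f-g$ have $-J-2\geq1$ vanishing moments. The argument of Step 2 shows that $f-g$ is exact. If $r\le1$, apply Step 2 to $g$ in the smaller space $W^{s',p}$ of index $-3$. There $J=-2\le m_\nu$, so $g$ is exact. If $r=2$ and $\int f=0$, then $\int g=0$. We can then apply the same argument to $g$ in the space of index $\max(\sigma,-4)$, where $J=-3$ and one vanishing moment suffices. Thus $f$ is exact whenever its class in $H^{r,2}(\cp^2)$ is zero. The converse is clear, and $\int f$ takes every complex value.
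\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{holo} and Theorem \ref{q1}, the group in bidegree $(r,1)$ is infinite dimensional if $J<\max m_\nu$ and zero otherwise. By Theorem \ref{q2}, the group in bidegree $(r,2)$ is infinite dimensional if $J>\min m_\nu$. Otherwise it is zero, or $\cb$ when $r=2$. These conditions are those of the table.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ends}]
If $f$ is an $(r,1)$-form of class $\cc^k$ or $W^{s,p}$, every solution of $\dbar u=f$ has the same regularity (see \cite[Proposition 1.5]{LS}). So for $q=1$ the $\cc^k$ groups inject into the $L^4$ groups, which vanish. Likewise the $W^{s,p}$ groups inject into the groups for currents, which are therefore infinite dimensional. They are Hausdorff by the first paragraph of the proof of Theorem \ref{q1}. Every current lies in some $W^{s,2}$ with $\sigma<-3$, so for currents the case $q=2$ follows from Theorem \ref{q2}.

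Let $q=2$ and $k<\infty$. Lemmas \ref{dil} and \ref{blow}(ii) hold in $\cc^k$ with $\sigma=k$, by the chain rule and Taylor's formula, since a function vanishing on an open cone has zero $k$-jet at the origin. Property (b) holds too, and the Cauchy transform preserves $\cc^k$. So Proposition \ref{local} and Steps 1--3 apply with $J=k+1$, and the group is Hausdorff and infinite dimensional. Taking the $c_{\nu,j}$ smooth shows that the group for $k=\infty$ is also infinite dimensional.

It remains to see that this last group is Hausdorff. Smooth forms supported in $\ol\hb^+$ are flat at $P$. Hence the conditions $\langle f,\Theta\rangle=0$, for all $\Theta$ as in \eqref{theta} with $j>m_\nu$, make sense, are closed, and hold when $f$ is exact. We show that they imply exactness. By Step 1 we may assume that $f$ is supported in $K$, and we can treat each $\nu$ separately. Write $f=a\,d\bar w\wedge d\bar\zeta\wedge e_\nu$ and $m=m_\nu$, where $a(\zeta,w)$ is smooth and flat along $w=0$. The function
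$$v(\zeta,w)=\frac{w^{m+1}}\pi\int\frac{a(\zeta,w')\,w'^{-m-1}}{w-w'}\,dA(w')$$
satisfies $\pa_{\bar w}v=a$ for $w\ne0$ and is $O(w^m)$ at infinity. Moreover $w^{-m-1}v$ is smooth, and the formal expansion of $v$ along $w=0$ is $-\sum_{j>m}c_j(\zeta)w^j$, where $c_j=\frac1\pi\int a\,w^{-j-1}dA(w)$. Our conditions say that $c_j=\pa_{\bar\zeta}b_j$, with $b_j$ smooth and supported in $\ol\db$. By Borel's lemma there is a function $b$ supported in $\ol\db\times\ol\db$, with $w^{-m-1}b$ smooth, whose expansion is $\sum_{j>m}b_jw^j$. Then $(v\,d\bar\zeta+\dbar b)\wedge e_\nu$ is flat along $w=0$. So it is a smooth form on $\cp^2$, supported in $\ol\hb^+$, and its $\dbar$ is $f$.
\end{proof}

\section{The weak and strong extensions in $L^p$}

On $\hb^+$ near $P$ the metric is comparable to $|dw|^2+|w|^2|d\zeta|^2$, and the volume to $|w|^2dA(\zeta)dA(w)$. Away from $P$ the boundary is smooth. So, by the Friedrichs lemma \cite{Ho}, a form in the domain of $\dbar$ which vanishes near $P$ is in the domain of $\dbar_s$. The question is thus local at $P$, and we may take $r=0$.

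\begin{proof}[Proof of Theorem \ref{ws}]
\emph{Functions, $4/p$ not an integer.} Let $j=\lfloor4/p\rfloor$. The holomorphic function $u=\zeta w^{-j}$ is in $L^p(\hb^+)$, since $jp<4$. Choose $\beta\in\cc_c^\infty(\db)$ with $\int\beta\,dA=0$ and $\int\zeta\beta\,dA\ne0$, and put
$$\theta=\beta(\zeta)\,w^{j-1}\,d\bar\zeta\wedge d\zeta\wedge dw,\qquad \Lambda(v)=\int_{\hb^+}\dbar\bigl((1-\chi(w))v\bigr)\wedge\theta .$$
Near $P$ we have $|\theta|\le C|w|^{j-3}$, which is in $L^{p'}$ because $j>4/p-1$. So $\Lambda$ is continuous in the graph norm. If $v$ is smooth in $\hb^+$ and lies in the domain of $\dbar$, Stokes' formula gives
$$\Lambda(v)=\pm\lim_{\eps\to0}\int_{\db\times\{|w|=\eps\}}v\,\theta .$$
This is zero when $v$ is smooth on $\cp^2$; for $j=0$ we use $\int\beta\,dA=0$. But $\Lambda(u)$ is a nonzero multiple of $\int\zeta\beta\,dA$. Hence $u$ is not in the domain of $\dbar_s$.

\emph{Functions, $4/p$ an integer.} Let $u$ be in the domain of $\dbar$ and vanish for $|w|\ge1/2$. Put $v=w^{4/p-1}u$, $G=\bar w\,\pa_{\bar w}v$, $d\mu=|w|^{-2}dA(w)$ and $y=-\log|w|$. Then $wv$ and $G$ belong to $L^p(dA(\zeta)\,d\mu)$. For almost every $\zeta$, H\"older's inequality shows that $\pa_{\bar w}v$ is integrable and that $\eps^{-1}\int_{\eps<|w|<2\eps}|v|\,dA\to0$. So $\pa_{\bar w}v$ has no part supported at $w=0$, and
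$$v(w)=\frac1\pi\int G(\lambda w)\,\frac\lambda{1-\lambda}\,d\mu(\lambda).$$
The kernel $\lambda/(1-\lambda)$ is the sum of a function in $L^1(d\mu)$ and of $-\mathbf 1_{\{|\lambda|>1\}}$. Apply Young's inequality on the group $\cb^*$ to the first part, and Hardy's inequality in $y$ to the second. We get $v/y\in L^p(dA(\zeta)\,d\mu)$. Now let $\vartheta_Y=1-\chi(y/Y)$, which vanishes near $P$. As $Y\to\infty$,
$$\|u\,\dbar\vartheta_Y\|_{L^p}^p\le C\int_{y\ge Y}|v/y|^p\,dA(\zeta)\,d\mu\longrightarrow0 .$$
Hence $\vartheta_Yu\to u$ in the graph norm, and $u$ is in the domain of $\dbar_s$.

\emph{$(0,1)$-forms.} Let $u=a\,d\bar\zeta+b\,d\bar w$ vanish for $|w|\ge1$, with $\dbar u=c\,d\bar\zeta\wedge d\bar w$. The hypothesis is that $a/w$, $b$ and $c/w$ are in $L^p(\hb^+)$. Let $B$ be the Bergman projection of $\db$, and let $T$ be the Cauchy transform on $\db$ followed by $I-B$. Both are bounded on $L^p(\db)$, and $\pa_{\bar\zeta}T=I$, $T\pa_{\bar\zeta}=I-B$. Put $g=Ta$, with $T$ acting in $\zeta$. Then $g/w\in L^p$ and $\pa_{\bar\zeta}g=a$. After mollifying in $w$, the relation $\pa_{\bar w}a=\pa_{\bar\zeta}b-c$ gives $\pa_{\bar w}g=(I-B)b-Tc\in L^p$. It follows that $\chi(w/\eps)g\to g$ in the graph norm. So $g$, and therefore $\dbar g$, is in the domain of $\dbar_s$. The form $u'=u-\dbar g$ is a multiple of $d\bar w$. Thus $\dbar(\chi(w/\eps))\wedge u'=0$, and $\chi(w/\eps)u'\to u'$ in the graph norm as well.
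\end{proof}

\section{The case of cones in $\cp^n$}

We first give the direct proof announced in the introduction.

\begin{prop}\label{direct}
There is a constant $C$ such that $\|u\|_{L^2}\le C\|\dbar u\|_{L^2}$ for every $u\in L^2_{2,0}(\hb^+)$ in the domain of the weak operator $\dbar$. In particular $\dbar$ has closed range in $L^2_{2,1}(\hb^+)$.
\end{prop}

\begin{proof}
Write $u=U\,d\zeta\wedge dt$ on $\db\times\cb$. Up to constant factors, $\|u\|^2=\int|U|^2$ and $\|\dbar u\|^2=\int|\dbar U|_{FS}^2$, both integrals being with respect to Lebesgue measure. For $|\zeta|<1$,
$$|a\,d\zeta+b\,dt|_{FS}^2=(1+|\zeta|^2+|t|^2)\bigl(|a|^2+|b|^2+|\zeta a+tb|^2\bigr)\ge\tfrac12(1+|t|^2)^2|b|^2 .$$
So it suffices to prove, for almost every fixed $\zeta$, that
\begin{equation}\label{sphere}
\int_\cb|U|^2\,dA(t)\le C\int_\cb(1+|t|^2)^2|\pa_{\bar t}U|^2\,dA(t),
\end{equation}
knowing that both sides are finite. The two integrals are the squared $L^2$ norms of $U\,dt$ and $\dbar(U\,dt)$ on the Riemann sphere. The point $t=\infty$ is removable, because $|\nabla(\chi(w/\eps))|$ tends weakly to $0$ in $L^2$, where $w=1/t$. On the sphere, $\dbar$ is elliptic on $(1,0)$-forms and has no kernel. This gives \eqref{sphere}.
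\end{proof}

The general case follows the K\"unneth argument of Chakrabarti and Shaw \cite{CS11}. The metric is not a product, but the homotopy operator on $D$ moves the weights in the favourable direction.

\begin{proof}[Proof of Theorem \ref{cone}]
Let $d=n-k$, write $(\zeta,t)\in D\times\cb^d$, and let $g_d$ and $\omega_d$ be the Fubini-Study metric and form of $\cp^d$. As observed in \cite{Ch}, the metric of $\Omega$ is comparable to $(1+|t|^2)^{-1}|d\zeta|^2+g_d$. Indeed the two agree along $\zeta=0$, and the translations by points of $D$ form a relatively compact set of automorphisms of $\cp^n$. So the $L^2$ norm of a form of bidegree $(i,j)$ in $\zeta$ is equivalent to its norm for the product metric $|d\zeta|^2+g_d$ with the weight $(1+|t|^2)^{i+j-k}$. Components of different bidegrees in $\zeta$ may be treated as orthogonal.

By H\"ormander's theorem \cite{Ho} there are bounded operators $T:L^2_{i,j}(D)\to L^2_{i,j-1}(D)$ with $\dbar T+T\dbar=I-B$ on the domain of $\dbar$. Here $B$ is the Bergman projection for $j=0$, and $B=0$ for $j>0$. Let $T$ and $B$ act in $\zeta$ on forms on $\Omega$, with the differentials in $\zeta$ written first. They are bounded on $L^2(\Omega)$, because lowering $j$ decreases the weight. Moreover $T$ anticommutes with $\dbar_t$. Mollifying in $t$, we find that
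$$\dbar Tf+T\dbar f=f-Bf$$
for every $f$ in the domain of $\dbar$ on $\Omega$. It follows that $B$ commutes with $\dbar$, and that a closed form $f$ is exact if and only if $Bf$ is exact in the subcomplex $BL^2$.

Let $A^2_i(D)$ be the space of holomorphic $L^2$ forms of degree $i$ on $D$. The subcomplex is the direct sum over $0\le i\le k$ of the Hilbert tensor products of $A^2_i(D)$ with the $L^2$ Dolbeault complex of $(r-i,\bullet)$-forms on $\cb^d$, with weight $(1+|t|^2)^{i-k}$. The equation $\dbar u=f$, for $u,f\in L^2$, extends across analytic sets \cite[Lemme 6.9]{De}. So the second factor is the $L^2$ complex of the bundle $\Omega^{r-i}(k-i)$ on $\cp^d$, which has a Hodge decomposition with a bounded Green operator. Hence all ranges are closed, and
$$H^{r,q}_{L^2}(\Omega)\cong\bigoplus_{i=0}^kA^2_i(D)\otimes H^q\bigl(\cp^d,\Omega^{r-i}(k-i)\bigr).$$
By Bott's formula \cite{Bo}, for $q\ge1$ and $l\ge0$ the group $H^q(\cp^d,\Omega^a(l))$ vanishes unless $l=0$ and $a=q\le d$, when it is spanned by $\omega_d^q$. So only $i=k$, $r=q+k$ contributes, and the isomorphism is $h\mapsto[h\,d\zeta_1\wedge\dots\wedge d\zeta_k\wedge\omega_d^q]$. The assertion on $\dbar_s$ follows from Theorem \ref{ws} with $p=2$.
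\end{proof}

\section{The case of Hartogs triangles with irrational exponent}

Fix $0<\alpha<1$ and $k\ge1$, and put $\kappa=\min(\alpha,1-\alpha)$ and $N=k+1$. Consider the pseudoconvex domain
$$\Omega'=\{(x_1,\dots,x_k,\tau)\in\cb^N : |x_1|<|\tau|^\alpha,\ |x_2|<1,\dots,|x_k|<1\}\subset\cp^N .$$
For $k=1$ it is $\hb_\alpha$. Write $x'=(x_2,\dots,x_k)$, $\rho=|x_1|/|\tau|^\alpha$, $y=\log|\tau|$, and
$$\Theta=\Bigl(\frac{dx_1}{x_1}-\alpha\frac{d\tau}\tau\Bigr)\wedge dx_2\wedge\dots\wedge dx_k .$$
The form $\Theta$ is closed and defines a foliation by curves, along which $\rho$ and $x'$ are constant. After integration in $\arg x_1$ and $\arg\tau$, the positive measure defined by the $N$-form $\frac{d\tau}\tau\wedge\Theta$ is a constant multiple of $dm=\rho^{-1}d\rho\,dy\,dV(x')$.

Let $\phi_0=\log(1+|x|^2+|\tau|^2)$ and $\omega_0=i\pa\dbar\phi_0$. On a leaf, $\phi_0$ equals
$$F(y)=\log\bigl(1+|x'|^2+\rho^2e^{2\alpha y}+e^{2y}\bigr),$$
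so that $\pa\phi_0=\frac12F'\frac{d\tau}\tau$ and $\omega_0=\frac i4F''\frac{d\tau\wedge d\bar\tau}{|\tau|^2}$ there. Now $F'/2$ and $F''/4$ are the mean and the variance of a random variable which takes the values $0,\alpha,1$ with probabilities proportional to $1+|x'|^2$, $\rho^2e^{2\alpha y}$, $e^{2y}$. Hence, uniformly on $\Omega'$,
\begin{equation}\label{F}
F''\le Ce^{-2\kappa|y|},\qquad F''\ge c>0\ \text{ for }|y|\le1,\qquad 0\le1-F'/2\le C\min(1,e^{-2\kappa y}).
\end{equation}

\begin{prop}\label{nonclosed}
Let $1\le q<r\le n$ and $k=r-q$, and let $\alpha$ be irrational. On $\Omega=\Omega'\times\cb^{n-N}\subset\cp^n$, the range of $\dbar:L^2_{r,q-1}(\Omega)\to L^2_{r,q}(\Omega)$ is not closed.
\end{prop}

\begin{proof}
Let $\pi$ be the linear projection from $\cp^n$ to $\cp^N$, so that $\Omega=\pi^{-1}(\Omega')$. Its centre has codimension $N+1$; it is empty if $n=N$. Let $t$ be the variable in $\cb^{n-N}$, and put
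$$\phi=\log(1+|x|^2+|\tau|^2+|t|^2),\qquad\omega=i\pa\dbar\phi,\qquad\varrho=e^{(\phi_0-\phi)/2}\le1 .$$
The function $\varrho$ is comparable to the distance to the centre. We have $|d\varrho|\le C$, $|d\pi|\le C/\varrho$ and $|\pa(\phi-\phi_0)|\le C/\varrho$. The measure $\varrho^{-2N}\omega^n$ is finite, and by unitary invariance its image under $\pi$ is a multiple of $\omega_0^N$. Likewise $\pi_*\omega^{n-k}$ is a positive multiple of $\omega_0$. In particular, for a form $\eta$ of degree $l$ on $\Omega'$, the $L^2$ norms satisfy
\begin{equation}\label{pull}
\|\varrho^{\,l-N}\pi^*\eta\|\le C\|\eta\| .
\end{equation}

Since $\alpha$ is irrational, there are integers $a\ge1$ and $b$ for which $\delta=a\alpha-b$ is positive and arbitrarily small. We assume $\delta<\kappa/2$. All constants below are independent of $a$ and $b$. The form $\gamma=x_1^a\tau^{-b}\Theta$ is holomorphic on $\Omega'$, and $|x_1^a\tau^{-b}|=\rho^ae^{\delta y}$. By \eqref{F},
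$$\|\gamma\|^2=c\int\rho^{2a}e^{2\delta y}F''\,dm\le C/a .$$
Put $f=\omega^q\wedge\pi^*\gamma$. By \eqref{pull}, $\|f\|\le Ca^{-1/2}$.

We claim that $f$ is in the range of $\dbar$. The $N$-form
$$v=\Bigl(\pa\phi_0-\frac{d\tau}\tau\Bigr)\wedge\gamma=(F'/2-1)\frac{d\tau}\tau\wedge\gamma$$
is in $L^2(\Omega')$, by \eqref{F} and because $\delta>0$. So, by \eqref{pull},
$$\Bigl(\pa\phi-\frac{d\tau}\tau\Bigr)\wedge\pi^*\gamma\wedge\omega^{q-1}=\bigl(\pi^*v+\pa(\phi-\phi_0)\wedge\pi^*\gamma\bigr)\wedge\omega^{q-1}$$
is in $L^2(\Omega)$. Its $\dbar$ is $i\,f$, which proves the claim.

Suppose that the range is closed. Then $f=\dbar u$ with $\|u\|\le Ca^{-1/2}$. Let $\eta$ be a test form of bidegree $(k,0)$ on $\Omega'$, and put $G=\pi^*\bar\eta\wedge\omega^{n-r}$. The forms $\chi(\varrho/\eps)G$ have compact support in $\Omega$. By \eqref{pull}, $G/\varrho\in L^2$ and $\|\dbar G\|\le C\|\pa\eta\|$. Letting $\eps\to0$, we get $\int f\wedge G=\pm\int u\wedge\dbar G$. Therefore
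\begin{equation}\label{test}
\Bigl|\int_{\Omega'}\omega_0\wedge\gamma\wedge\bar\eta\Bigr|\le Ca^{-1/2}\|\pa\eta\| .
\end{equation}
Take $\eta=\psi(\rho,x')\,\beta(\delta y)\,\gamma$. Here $\psi\in\cc_c^\infty((0,1)\times\db^{k-1})$ with $0\le\psi\le1$, and $\beta\in\cc_c^\infty(\mathbb R)$ is a fixed nonnegative function equal to $1$ on $[-1,1]$. Since $\pa\psi\wedge\Theta=0$ and $\pa\gamma=\delta\frac{d\tau}\tau\wedge\gamma$, we have
$$\pa\eta=\delta\,\psi\cdot(\beta+\beta'/2)(\delta y)\,\frac{d\tau}\tau\wedge\gamma,\qquad\text{and so}\qquad\|\pa\eta\|^2\le C\delta/a .$$
The left side of \eqref{test} equals $c\int\psi\,\beta(\delta y)\rho^{2a}e^{2\delta y}F''\,dm$. By \eqref{F}, its limit as $\psi$ increases to $1$ is at least $c/a$. So \eqref{test} gives $c\le C\delta^{1/2}$, which is false for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
For $q<r$, use Proposition \ref{nonclosed}. For $q>r$, every pseudoconvex domain $\Omega\subsetneq\cp^n$ has $H^{r,q}_{L^2}(\Omega)=0$, by Demailly's existence theorem \cite[Corollary 2.3]{Ta}. For $q=r$, Takakura \cite[Theorem 1.1 and section 1]{Ta} shows that $H^{r,r}_{L^2}(\Omega)=0$ if the complement of $\Omega$ is not locally polar, and that otherwise the $L^2$ complex of $\Omega$ is that of $\cp^n$. In all these cases the range is closed.
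\end{proof}

\begin{proof}[Proof of Theorem \ref{alpha}]
For irrational $\alpha$, the range of $\dbar$ is not closed by Proposition \ref{nonclosed} with $n=r=2$ and $q=1$. For the other assertions we prove that $\|u\|\le C\|\dbar u\|$, either for all $u$ in the domain of $\dbar$ when $\alpha$ is rational, or for all $u$ smooth on $\cp^2$ when $\alpha$ is arbitrary.

Write $u=U\frac{dx_1}{x_1}\wedge\frac{d\tau}\tau$. The vector field $V=\alpha x_1\pa_{x_1}+\tau\pa_\tau$ is tangent to the leaves, and $|V|^2\le Ce^{-2\kappa|y|}$ by \eqref{F}. Hence $|\dbar U|^2\ge c\,e^{2\kappa|y|}|\ol VU|^2$. Expand $U$ in a Fourier series in $\arg x_1$ and $\arg\tau$. On the coefficient of $e^{i(a\arg x_1-b\arg\tau)}$, at fixed $\rho$, the operator $2\ol V$ acts as $\pa_y-\delta$, where $\delta=a\alpha-b$. So it suffices to prove, for these coefficients $g\in L^2(\mathbb R)$ and with a uniform constant, that
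\begin{equation}\label{hardy}
\int_{\mathbb R}|g|^2\,dy\le CI,\qquad\text{where}\quad I=\int_{\mathbb R}e^{2\kappa|y|}|g'-\delta g|^2\,dy<\infty .
\end{equation}
If $\delta\ne0$, Plancherel's theorem gives \eqref{hardy} with $C=\delta^{-2}$. Suppose instead that $|\delta|\le\kappa/2$ and that $e^{-\delta y}g\to0$ at $\pm\infty$. Integrating $(e^{-\delta y}g)'$ from the nearer end and using the Cauchy-Schwarz inequality, we get $|g(y)|^2\le\kappa^{-1}e^{-2\kappa|y|}I$. This gives \eqref{hardy} with $C=\kappa^{-2}$.

If $\alpha$ is rational, the nonzero values of $\delta$ are bounded away from $0$. For $\delta=0$ we have $g,g'\in L^2$, so $g\to0$ at $\pm\infty$. If $\alpha$ is arbitrary and $u$ is smooth on $\cp^2$, then $|U|=|u(x_1\pa_{x_1},V)|\le C_ue^{-\kappa|y|}$, so the second argument applies whenever $|\delta|\le\kappa/2$. In both cases \eqref{hardy} holds uniformly.
\end{proof}

\bigskip
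\noindent{\bf Remarks:}

\begin{enumerate}
\item Taking $s=0$ and $p=2$ in Theorem \ref{q1} identifies $H^{0,1}_{\ol\hb^-,L^2}(\cp^2)$ with the Dirichlet space of $\db$ modulo the constants. Differentiation maps this space onto $A^2(\db)$. This agrees with Theorem \ref{cone} and the $L^2$ Serre duality of \cite{CS12}.

\item We have not treated $p=1$ or $p=\infty$, and for $n\ge3$ our results concern only $L^2$. It would be interesting to find the analogue of the table in Theorem \ref{main} for the cones of Theorem \ref{cone}.

\item The domain in Proposition \ref{nonclosed} depends on $r-q$. For $n\geq3$ we do not know whether closed range can fail on one pseudoconvex domain in all the bidegrees $1\le q<r$ at once.
\end{enumerate}

\end{document}
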